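\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}{Remark}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbE}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\sC}{\mathsf C}
\newcommand{\sK}{\mathsf K}

\title[The entropic cost of conservative driving]
{Sharp bounds on the entropy production of conservative driving in
finite Markov networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a Markov jump process on a finite graph, steered by time
dependent forces, with fixed kinetic prefactors and with load--sharing
factors in $[\alpha,1-\alpha]$. Forces deriving from a potential do
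not in general minimize the entropy production. For a prescribed
evolution, J.~van der Meer and A.~Dechant found the largest possible
loss factor when $\alpha=1/2$, namely $4/3$, and left open the
improvement of their bound for $\alpha<1/2$. We determine the optimal
factor for every $\alpha$. It is approached on rings and behaves as
$(2\alpha\log(1/\alpha))^{-1/2}$ for small $\alpha$.

We then prescribe only the initial and the final distribution. In this
case the cost of conservative driving is governed by a Maxwell
construction, and the optimal factor is strictly smaller for every
$\alpha$. It is asymptotically one half of the previous one as
$\alpha\downarrow0$, and for $\alpha=1/2$ it lies between $1.14$ and
$1.15$.

\medskip

\noindent {\sl Key words}: Markov jump process, entropy production,
optimal transport, convex envelope, price of anarchy.

\medskip

\noindent {\sl AMS 2020 subject classification}: 82C05, 60J27, 49J45.
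\end{abstract}

\maketitle

\section{Introduction}

A basic problem of stochastic thermodynamics is to bring a random
system from one distribution to another in a given time, producing as
little entropy as possible. For overdamped diffusions the optimal force
is a gradient \cite{AMM}. The same holds for jump processes when only
the total activity is constrained \cite{D}. The situation changes if
the time scale of each transition is fixed, as in \cite{MMP}.
B.~Remlein and U.~Seifert \cite{RS} showed that the optimal forces then
have, in general, a nonzero circulation along the cycles of the graph.
It is natural to ask how much is lost if one can only move the energy
levels, i.e.\ if the forces must be conservative.

The question has two versions. In the first one the whole evolution of
the distribution is prescribed. J.~van der Meer and A.~Dechant
\cite{MD} proved that the entropy production of conservative forces is
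then at most $1/\sqrt{\alpha(1-\alpha)}$ times the minimal one. Here
$\alpha$ is the smallest load--sharing factor, a parameter which
describes how a force is split between the forward and the backward
rate and which is important in models of molecular motors \cite{KF}.
For symmetric splitting, $\alpha=1/2$, they obtained the sharp constant
$4/3$. They posed as an open problem to tighten the bound for general
$\alpha$. We solve this problem by computing the best constant for
every $\alpha$.

In the second version, which is the one of \cite{RS}, only the initial
and the final distribution are prescribed, and the conservative
protocol may follow a path of its own. It is noted in \cite{MD} that
this freedom might lower the cost, and the symmetric case is studied in
\cite{DM}. To our knowledge the only general upper bounds available
were those of the first version, together with the factor $2$ of
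\cite{DM}. We show that these bounds are never optimal. By switching
rapidly between potentials one replaces the conservative cost with its
convex envelope, and we compare this envelope with the minimal cost. In
the symmetric case the largest fraction of entropy that nonconservative
forces can save turns out to lie between $12.2\%$ and $13.1\%$, while
it is $25\%$ in the first version. For strongly asymmetric splitting we
obtain the exact asymptotics.

Some of our tools come from other fields. In the first version the
conservative current plays the role of a Wardrop equilibrium, and the
constant is a price of anarchy \cite{RT}. Its computation adapts the
Pigou bound of T.~Roughgarden \cite{R} and the variational argument of
\cite{CSS}. Passing to a convex envelope by fast oscillations is the
classical relaxation of the calculus of variations \cite{ET}, and it is
known that time periodic potentials can imitate nonconservative forces
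\cite{RSJ}. The main new ingredient is the comparison of the envelope
with the minimal cost. It is obtained by duality, testing with random
multiples of a single potential.

\section{Model and results}

\subsection{Model}
A \emph{network} is a finite connected graph $(V,E)$ in which every
edge $b=(x,y)$ carries an orientation, a prefactor $\kappa_b>0$ and a
load--sharing factor $a_b\in(0,1)$. A force field $A\in\bbR^E$
determines the jump rates
\begin{equation}\label{rates}
r(x,y)=\kappa_b\,e^{a_bA_b}\,,\qquad
r(y,x)=\kappa_b\,e^{-(1-a_b)A_b}\,.
\end{equation}
Reversing an edge amounts to replacing $(a_b,A_b)$ with
$(1-a_b,-A_b)$. Given $\alpha\in(0,1/2]$, we call $\cN_\alpha$ the
family of networks such that $\alpha\le a_b\le1-\alpha$ for all $b$.

We write $\cP$ for the set of strictly positive probability measures on
$V$, and $\cT$ for the space of functions on $V$ with zero sum. For
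$\psi\in\bbR^V$ and $b=(x,y)$ we set $\nabla_b\psi=\psi(y)-\psi(x)$.
The adjoint $\nabla^*:\bbR^E\to\cT$ is defined by
$\langle\psi,\nabla^*j\rangle=\sum_b j_b\nabla_b\psi$. A force field is
\emph{conservative} if it has the form $\nabla\psi$.

For $p\in\cP$ it is convenient to replace $A$ with the thermodynamic
force $F_b=A_b+\log(p(x)/p(y))$, which is conservative if and only if
$A$ is. The current $j_b=p(x)r(x,y)-p(y)r(y,x)$ then equals
$\omega_b(p)\varphi_{a_b}(F_b)$, where
\begin{equation}\label{phi}
\omega_b(p)=\kappa_b\,p(x)^{1-a_b}p(y)^{a_b}\,,\qquad
\varphi_a(F)=e^{aF}\chi(F)\,,\qquad \chi(F)=1-e^{-F}\,.
\end{equation}
The function $\varphi_a$ is an increasing bijection of $\bbR$ which
vanishes at the origin, and
\begin{equation}\label{sym}
\varphi_a(-F)=-\varphi_{1-a}(F)\quad(F\in\bbR)\,,\qquad
\varphi_a(F+s)\ge e^{as}\varphi_a(F)\quad(F,s\ge0)\,.
\end{equation}
The velocity of the distribution and the entropy production rate are
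\begin{equation}\label{sigma}
v(p,F)=\nabla^*j\,,\qquad
\sigma(p,F)=\sum_b F_bj_b=\sum_b\omega_b(p)F_b\varphi_{a_b}(F_b)\,.
\end{equation}

\begin{Pro}\label{unique}
For $p\in\cP$ and $v\in\cT$ there is a unique conservative field
$F^c(p,v)$ such that $v(p,F^c(p,v))=v$. It depends continuously on
$(p,v)$.
\end{Pro}

\begin{proof}
Let $\Phi_a$ be a primitive of $\varphi_a$. The equation
$v(p,\nabla\psi)=v$ says that $\psi\in\cT$ is a critical point of
$\sum_b\omega_b(p)\Phi_{a_b}(\nabla_b\psi)-\langle\psi,v\rangle$. This
function is strictly convex on $\cT$, and it is coercive locally
uniformly in $(p,v)$. Hence it has exactly one critical point, which is
locally bounded and, by uniqueness, continuous in $(p,v)$.
\end{proof}

\subsection{Prescribed evolution}
The conservative cost and the minimal cost of a velocity $v$ are
\[
\sigma^c(p,v)=\sigma\bigl(p,F^c(p,v)\bigr)\,,\qquad
\sigma^*(p,v)=\inf\{\sigma(p,G)\,:\,G\in\bbR^E,\ v(p,G)=v\}\,.
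\]

\begin{Def}
We call $\sC_\alpha$ the smallest constant $C$ such that
$\sigma^c(p,v)\le C\sigma^*(p,v)$ for all networks in $\cN_\alpha$, all
$p\in\cP$ and all $v\in\cT$.
\end{Def}

In this notation the results of \cite{MD} read
$\sC_\alpha\le1/\sqrt{\alpha(1-\alpha)}$ and $\sC_{1/2}=4/3$. We do not
use them below.

\begin{Th}\label{thA}
For $\alpha\in(0,1/2]$ set
\begin{equation}\label{beta}
\beta_\alpha=\sup_{0<G<F}
\frac{(F-G)\,\varphi_\alpha(G)}{F\,\varphi_\alpha(F)}\,.
\end{equation}
\begin{itemize}
\item[(i)] We have $\beta_\alpha<1$ and
\begin{equation}\label{formula}
\sC_\alpha=\frac1{1-\beta_\alpha}\,.
\end{equation}
The constant cannot be lowered even if one considers only rings with
$a_b=\alpha$ on every edge.
\item[(ii)] We have $\sC_{1/2}=4/3$ and $\sC_\alpha>4/3$ for
$\alpha<1/2$. As $\alpha\downarrow0$,
\begin{equation}\label{asyC}
\sC_\alpha=\frac{1+o(1)}{\sqrt{2\alpha\log(1/\alpha)}}\,.
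\end{equation}
\end{itemize}
\end{Th}

\subsection{Prescribed endpoints and Maxwell construction}
A \emph{protocol} is a function $A:[0,T]\to\bbR^E$, continuous except
for finitely many jumps. It is conservative if $A(t)$ is conservative
for every $t$. Given $p(0)\in\cP$, the master equation with rates
\eqref{rates} produces a path $p(t)\in\cP$ with $\dot p=v(p,F)$. The
cost of the protocol is $\int_0^T\sigma(p(t),F(t))\,dt$. By Proposition
\ref{unique}, every piecewise $C^1$ path in $\cP$ is produced by a
conservative protocol, whose cost is $\int_0^T\sigma^c(p,\dot p)\,dt$.

We write $S^*(p_0,p_1,T)$ for the infimum of the cost over the
protocols leading from $p_0$ to $p_1$ in time $T$, and $S^c(p_0,p_1,T)$
for the infimum over the conservative ones.

\begin{Def}
We call $\sK_\alpha$ the smallest constant $C$ such that
$S^c(p_0,p_1,T)\le C\,S^*(p_0,p_1,T)$ for all networks in $\cN_\alpha$,
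all $p_0,p_1\in\cP$ and all $T>0$.
\end{Def}

Clearly $\sK_\alpha\le\sC_\alpha$. The two constants differ because
$\sigma^c(p,\cdot)$ need not be convex. Its convex envelope is
\begin{equation}\label{env}
\bar\sigma(p,v)=\inf\Bigl\{\sum_k\pi_k\,\sigma^c(p,v_k)\,:\,
\pi_k>0,\ \sum_k\pi_k=1,\ \sum_k\pi_kv_k=v\Bigr\}\,,
\end{equation}
where the sums are finite and $v_k\in\cT$. As in the Maxwell
construction for a free energy, the graph of $\bar\sigma$ contains flat
pieces. They correspond here to several potentials sharing the
available time.

\begin{Pro}\label{maxwell}
Fix a network and $C>0$. The following are equivalent:
\begin{itemize}
\item[(a)] $S^c(p_0,p_1,T)\le C\,S^*(p_0,p_1,T)$ for all
$p_0,p_1\in\cP$ and $T>0$;
\item[(b)] $\bar\sigma(p,v)\le C\,\sigma^*(p,v)$ for all $p\in\cP$ and
$v\in\cT$.
\end{itemize}
\end{Pro}

Our second main result is the following.

\begin{Th}\label{thB}
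The constants $\sK_\alpha$ have the following properties.
\begin{itemize}
\item[(i)] $\sK_\alpha<\sC_\alpha$ for every $\alpha\in(0,1/2]$.
\item[(ii)] As $\alpha\downarrow0$,
\begin{equation}\label{asyK}
\sK_\alpha=\frac{1+o(1)}{2\sqrt{2\alpha\log(1/\alpha)}}\,,
\qquad\text{so that}\qquad
\frac{\sK_\alpha}{\sC_\alpha}\to\frac12\,.
\end{equation}
\item[(iii)] $1.14<\sK_{1/2}\le1.15$.
\end{itemize}
The lower bounds in {\rm(ii)} and {\rm(iii)} are realized on rings.
\end{Th}

\begin{Rem}
In contrast with \eqref{formula}, we do not obtain a closed expression
for $\sK_\alpha$ at fixed $\alpha$. Note also that no bound is imposed
on the number of jumps of a protocol, and we do not claim that the
infimum $S^c$ is attained.
\end{Rem}

The following picture, not needed in the proofs, explains the gap. The
worst rings for $\sC_\alpha$ consist of a long arc closed by a single
high barrier. A potential strong enough to push mass over the barrier
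has to drop by the same amount along the arc, which is then overloaded.
However, the current over the barrier is exponential in the force. A
slightly stronger potential can thus move the required mass in a short
burst, and for the rest of the time the arc can be driven gently. The
rings that we use for $\sK_\alpha$ have instead a moderate force across
the closing edge, so that bursts are less effective.

\subsection{Outline of the paper}
Theorem \ref{thA} is proved in Section \ref{secA} and Proposition
\ref{maxwell} in Section \ref{secM}. In Section \ref{secC} we reduce
upper and lower bounds on $\sK_\alpha$ to inequalities in a few real
variables. We verify these inequalities in Section \ref{secB12} for
parts (i) and (ii) of Theorem \ref{thB}, and in Section \ref{secB3} for
part (iii).

\section{Proof of Theorem \ref{thA}}\label{secA}

We first collect some elementary estimates. For $\gamma\in(0,1)$ we set
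\[
\rho(\gamma)=\sqrt{2\gamma\log(1/\gamma)}\,.
\]

\begin{Le}\label{elem}
For $x>0$ and $t\in[0,1]$ we have
\begin{equation}\label{three}
(1-t)\chi(tx)\le\chi(x/4)\,,\qquad
(1-t)e^{tx}\le\frac{e^{x-1}}x\,,\qquad
t+e^{-tx}\ge\frac{1+\log x}x\,.
\end{equation}
Moreover, as $\gamma\downarrow0$,
\begin{equation}\label{inf}
\inf_{x\ge20}\Bigl(\gamma x+\frac{\log x}x\Bigr)
\ge(1-o(1))\,\rho(\gamma)\,.
\end{equation}
\end{Le}

\begin{proof}
Since $\chi$ is concave, increasing and zero at the origin,
$(1-t)\chi(tx)\le\chi(t(1-t)x)\le\chi(x/4)$. The other two bounds in
\eqref{three} follow by optimizing over $t\in\bbR$.

Let $\ell=\frac12\log(1/\gamma)$, so that
$\rho(\gamma)=2\sqrt{\gamma\ell}$. If $x\ge\gamma^{-1/2}/\ell$, the
function in \eqref{inf} is at least
$2\sqrt{\gamma\log x}\ge2\sqrt{\gamma(\ell-\log\ell)}$. If
$20\le x\le\gamma^{-1/2}/\ell$, it is at least
$1/x\ge\ell\sqrt\gamma$, which exceeds $\rho(\gamma)$ for small
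$\gamma$.
\end{proof}

With $G=tF$, the ratio in \eqref{beta} is $q_\alpha(F,t)$, where
\begin{equation}\label{q}
q_a(F,t)=(1-t)\,e^{-a(1-t)F}\,\frac{\chi(tF)}{\chi(F)}\,,
\qquad F>0,\ 0<t<1\,.
\end{equation}
By \eqref{three},
\begin{equation}\label{qb}
q_\alpha(F,t)\le\min\Bigl\{1-t\,,\ \frac{\chi(F/4)}{\chi(F)}\,,\
\frac1{e\alpha F}\Bigr\}\,.
\end{equation}
The second term tends to $1/4$ as $F\downarrow0$, and so it is bounded
away from $1$ on bounded sets. The third term vanishes at infinity.
Hence $\beta_\alpha<1$.

\begin{Le}\label{pigou}
For all $a\in[\alpha,1-\alpha]$ and $F,G\in\bbR$,
\begin{equation}\label{pointwise}
(F-G)\,\varphi_a(G)\le\beta_\alpha\,F\varphi_a(F)\,.
\end{equation}
\end{Le}

\begin{proof}
By \eqref{sym} we may assume $F\ge0$. The left hand side is then
nonpositive unless $0<G<F$. In that case it suffices to observe that
$q_a$ is decreasing in $a$.
\end{proof}

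\noindent{\sl Proof of Theorem \ref{thA} (i)}. Let
$F=\nabla\psi=F^c(p,v)$, and let $G$ be any field with $v(p,G)=v$. The
two currents have the same image under $\nabla^*$. Thus, by Lemma
\ref{pigou},
\[
\sigma^c(p,v)=\langle\psi,v\rangle
=\sum_b\omega_bF_b\,\varphi_{a_b}(G_b)
\le\sigma(p,G)+\beta_\alpha\,\sigma^c(p,v)\,.
\]
This gives $\sC_\alpha\le1/(1-\beta_\alpha)$.

For the opposite bound we use the ring $R_N$, $N\ge2$, with vertices
$0,\dots,N$ and edges
\[
b_i=(i-1,i)\quad(1\le i\le N)\,,\qquad b_0=(0,N)\,.
\]
We call $b_1,\dots,b_N$ the \emph{arc}. We take $p$ uniform. By tuning
the prefactors, the weights $\omega_b$ can be given any positive
values.

Fix real numbers $0<G<F$. Put $a_b=\alpha$ on all edges, $\omega_b=1$
on the arc and $\omega_{b_0}=1/(N\varphi_\alpha(NF))$. The potential
$\psi(i)=iF$ produces the current $\varphi_\alpha(F)$ on the arc and
the current $1/N$ on $b_0$. Setting $J=\varphi_\alpha(F)+1/N$, we
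obtain
\[
v=J(\delta_N-\delta_0)\,,\qquad \sigma^c(p,v)=NFJ\,.
\]
The same velocity is produced by the force $G$ on each edge of the arc,
together with the force $F'$ on $b_0$ defined by
\[
\varphi_\alpha(F')=N\bigl(J-\varphi_\alpha(G)\bigr)\varphi_\alpha(NF)\,.
\]
Since $NJ\ge1$, \eqref{sym} gives $F'\le NF+\alpha^{-1}\log(NJ)$.
Therefore
\[
\limsup_{N\to\infty}\frac{\sigma^*(p,v)}{\sigma^c(p,v)}
\le\frac{G\varphi_\alpha(G)
+F\bigl(\varphi_\alpha(F)-\varphi_\alpha(G)\bigr)}{F\varphi_\alpha(F)}
=1-\frac{(F-G)\varphi_\alpha(G)}{F\varphi_\alpha(F)}\,.
\]
Optimizing over $F$ and $G$ we get \eqref{formula}. \qed

\medskip

\noindent{\sl Proof of Theorem \ref{thA} (ii)}. As $F\downarrow0$,
\[
q_\alpha(F,1/2)=\frac{e^{-\alpha F/2}}{2(1+e^{-F/2})}
=\frac14+\frac{1-2\alpha}{16}\,F+O(F^2)\,.
\]
Hence $\beta_\alpha\ge1/4$, with strict inequality if $\alpha<1/2$. The
function $\varphi_{1/2}(F)=2\sinh(F/2)$ is convex on $[0,\infty)$, so
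that $q_{1/2}(F,t)\le t(1-t)$ and $\beta_{1/2}=1/4$.

It remains to show that $1-\beta_\alpha=(1+o(1))\rho(\alpha)$. Taking
$F=\sqrt{\log(1/\alpha)/(2\alpha)}$ and $t=(\log F)/F$ in \eqref{q}, we
find
\[
\beta_\alpha\ge\Bigl(1-\frac{\log F}F\Bigr)e^{-\alpha F}
\Bigl(1-\frac1F\Bigr)
\ge1-\frac{1+\log F}F-\alpha F=1-(1+o(1))\rho(\alpha)\,.
\]
Conversely, fix $\eta\in(0,1)$. If $t\ge\eta$ or $F\le20$, then by
\eqref{qb} $q_\alpha(F,t)$ is bounded away from $1$ uniformly in
$\alpha$. If $t<\eta$ and $F>20$, then
$\log\chi(F)\ge-2e^{-F}\ge-1/F$, and \eqref{three} gives
\[
-\log q_\alpha(F,t)\ge t+e^{-tF}+(1-\eta)\alpha F-\frac1F
\ge(1-\eta)\Bigl(\alpha F+\frac{\log F}F\Bigr)\,.
\]
By \eqref{inf}, $-\log\beta_\alpha\ge(1-\eta-o(1))\rho(\alpha)$. Since
$\eta$ is arbitrary and $\beta_\alpha\to1$, this proves \eqref{asyC}.
\qed

\section{Proof of Proposition \ref{maxwell}}\label{secM}

By Proposition \ref{unique}, the Legendre transform of
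$\sigma^c(p,\cdot)$ at $\lambda\in\bbR^V$ is
\begin{equation}\label{m}
m(p,\lambda)=\sup_{\psi\in\bbR^V}\sum_b\omega_b(p)
\bigl(\nabla_b\lambda-\nabla_b\psi\bigr)\,\varphi_{a_b}(\nabla_b\psi)\,.
\end{equation}
Each summand is bounded from above and tends to $-\infty$ as
$|\nabla_b\psi|\to\infty$. For fixed $\lambda$, and for $p$ in a
compact subset of $\cP$, we can therefore restrict $\nabla\psi$ to a
fixed compact set. In particular $m(\cdot,\lambda)$ is finite and
continuous on $\cP$.

The function $\bar\sigma(p,\cdot)$ is finite and convex on $\cT$, and
it has the same affine minorants as $\sigma^c(p,\cdot)$. Hence
\begin{equation}\label{dual}
\bar\sigma(p,v)=\sup_\lambda
\bigl\{\langle\lambda,v\rangle-m(p,\lambda)\bigr\}\,.
\end{equation}

\smallskip

\noindent$\bullet$ {\sl Proof that (b) implies (a)}. Take a protocol
with path $p(t)$, and let $s(t)$ be its entropy production rate.
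Treating separately the intervals between the jumps, we may assume that
$p$ is $C^1$ and $s$ is continuous on $[0,T]$. Fix $\varepsilon>0$. By
(b), for each $t_0\in[0,T]$ there are $\pi_k,v_k$ as in \eqref{env}
such that
\[
\sum_k\pi_kv_k=\dot p(t_0)\,,\qquad
\sum_k\pi_k\,\sigma^c(p(t_0),v_k)\le Cs(t_0)+\varepsilon\,.
\]
Given $t<t'$, set $w=(p(t')-p(t))/(t'-t)-\dot p(t_0)$. Consider the
broken line which starts at $p(t)$ and moves, for each $k$ in turn,
with velocity $v_k+w$ for a time $\pi_k(t'-t)$. It ends at $p(t')$.

If $t$ and $t'$ are close to $t_0$, then $w$ is small and the broken
line stays close to $p(t_0)$. Since $\sigma^c$ and $s$ are continuous,
$t_0$ has a neighborhood $I(t_0)$ with the following property: whenever
$[t,t']\subset I(t_0)$, the broken line lies in $\cP$ and its
conservative cost is at most $\int_t^{t'}(Cs(u)+2\varepsilon)\,du$.

By compactness, $[0,T]$ can be divided into finitely many intervals,
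each contained in some $I(t_0)$. Joining the corresponding broken lines
we obtain a conservative protocol from $p(0)$ to $p(T)$, with cost at
most $C\int_0^Ts(u)\,du+2\varepsilon T$. This proves (a).

\smallskip

\noindent$\bullet$ {\sl Proof that (a) implies (b)}. Fix $p\in\cP$ and
$G\in\bbR^E$, and set $v=v(p,G)$. Start from $p$ and apply the constant
protocol whose initial thermodynamic force is $G$. As $T\downarrow0$,
it leads to $p_T=p+Tv+o(T)$ at the cost $T\sigma(p,G)+o(T)$. By (a),
there is a conservative protocol, with path $z(t)$ from $p$ to $p_T$,
such that
\begin{equation}\label{short}
\int_0^T\sigma^c(z,\dot z)\,dt\le CT\sigma(p,G)+o(T)\,.
\end{equation}
For any distribution and any force we have
$|j_b|\le F_bj_b+3\kappa_b$. Indeed, this is clear if $|F_b|\ge1$,
while otherwise $|\varphi_{a_b}(F_b)|\le3$ and $\omega_b\le\kappa_b$.
Thus \eqref{short} gives $\int_0^T|\dot z|\,dt=O(T)$, and $z(t)$ stays
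within distance $O(T)$ from $p$.

We now integrate the inequality
$\sigma^c(z,\dot z)\ge\langle\lambda,\dot z\rangle-m(z,\lambda)$,
divide by $T$ and let $T\downarrow0$. By the continuity of $m$,
\[
\langle\lambda,v\rangle-m(p,\lambda)\le C\sigma(p,G)\,.
\]
Since $\lambda$ and $G$ are arbitrary, \eqref{dual} yields (b). \qed

\section{Two criteria for the constant $\sK_\alpha$}\label{secC}

We will use the following identity, which holds for all
$\lambda\in\bbR^V$ and $G\in\bbR^E$ by \eqref{sigma}:
\begin{equation}\label{ident}
\langle\lambda,v(p,G)\rangle-C\sigma(p,G)
=\sum_b\omega_b\,(\nabla_b\lambda-CG_b)\,\varphi_{a_b}(G_b)\,.
\end{equation}
To bound $\sK_\alpha$ from above we test \eqref{m} with a random
multiple of $\lambda$.

\begin{Le}\label{upper}
Let $C>0$ and let $\theta$ be a positive random variable with finitely
many values. Suppose that
\begin{equation}\label{U}
\bbE\Bigl[\Bigl(1-\frac\theta C\Bigr)\varphi_a(\theta\Lambda)\Bigr]
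\ge(1-t)\,\varphi_a(t\Lambda)
\end{equation}
for all $a\in[\alpha,1-\alpha]$, $\Lambda>0$ and $t\in[0,1]$. Then
$\sK_\alpha\le C$.
\end{Le}

\begin{proof}
We claim that, for all real $\Lambda$ and $G$,
\begin{equation}\label{U2}
\bbE\bigl[(C-\theta)\Lambda\,\varphi_a(\theta\Lambda)\bigr]
\ge C(\Lambda-G)\,\varphi_a(G)\,.
\end{equation}
For $\Lambda>0$ and $G\in[0,\Lambda]$ this is \eqref{U} multiplied by
$C\Lambda$. In particular the left hand side is nonnegative, while the
right hand side is negative for $G\notin[0,\Lambda]$. The case
$\Lambda=0$ is trivial, and the case $\Lambda<0$ follows from
\eqref{sym}.

Take a network in $\cN_\alpha$ and any $p,\lambda,G$. Set
$\Lambda_b=\nabla_b\lambda/C$. We choose $\psi=\theta\lambda/C$ in
\eqref{m} and average over $\theta$. By \eqref{U2} and \eqref{ident},
\[
m(p,\lambda)\ge\sum_b\omega_b\,
\bbE\bigl[(C-\theta)\Lambda_b\,\varphi_{a_b}(\theta\Lambda_b)\bigr]
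\ge\langle\lambda,v(p,G)\rangle-C\sigma(p,G)\,.
\]
By \eqref{dual}, $\bar\sigma(p,v(p,G))\le C\sigma(p,G)$. We conclude by
Proposition \ref{maxwell}.
\end{proof}

To bound $\sK_\alpha$ from below we use a ring whose arc behaves as a
linear resistor of conductance $g$.

\begin{Le}\label{lower}
Let $C,g>0$ and $0<G<\Lambda$. Suppose that
\begin{equation}\label{L}
\max_{0\le F\le C\Lambda}(C\Lambda-F)\bigl(gF+\varphi_\alpha(F)\bigr)
<C\Bigl[(\Lambda-G)\varphi_\alpha(G)+\frac{g\Lambda^2}4\Bigr]\,.
\end{equation}
Then condition {\rm(a)} of Proposition \ref{maxwell} fails on some ring
in $\cN_\alpha$. In particular $\sK_\alpha>C$.
\end{Le}

\begin{proof}
Consider the ring $R_N$ with $p$ uniform. On $b_0$ we put
$a_{b_0}=\alpha$ and $\omega_{b_0}=1$. On the arc we put $a_b=1/2$ and
$\omega_b=gN$. Let $\mu=C\Lambda$ and $\lambda(i)=i\mu/N$.

The difference $\varphi_{1/2}(x)-x$ has the sign of $x$, and it is
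$O(N^{-3})$ on $[0,\mu/N]$. Hence, uniformly in $x\in\bbR$,
\[
\Bigl(\frac\mu N-x\Bigr)\varphi_{1/2}(x)
\le\Bigl(\frac\mu N-x\Bigr)x+O(N^{-4})\,.
\]
Given $\psi$, let $x_i=\nabla_{b_i}\psi$ for $1\le i\le N$, and let
$F=\nabla_{b_0}\psi=\sum_ix_i$. Since $\sum_ix_i^2\ge F^2/N$, the arc
contributes at most $g(\mu-F)F+O(N^{-2})$ to the sum in \eqref{m}. The
edge $b_0$ contributes $(\mu-F)\varphi_\alpha(F)$. Both products are
negative for $F\notin[0,\mu]$. Therefore $m(p,\lambda)$ is at most the
left hand side of \eqref{L} plus $O(N^{-2})$.

Now let $G'$ be the field equal to $G$ on $b_0$ and to $\Lambda/(2N)$
on the arc, and let $v=v(p,G')$. By \eqref{ident},
\[
\langle\lambda,v\rangle-C\sigma(p,G')
=C(\Lambda-G)\varphi_\alpha(G)
+\frac{C\Lambda}2\,gN\varphi_{1/2}\Bigl(\frac\Lambda{2N}\Bigr)\,,
\]
which converges to the right hand side of \eqref{L}. For large $N$ we
thus have
\[
\bar\sigma(p,v)\ge\langle\lambda,v\rangle-m(p,\lambda)
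>C\sigma(p,G')\ge C\sigma^*(p,v)\,,
\]
and Proposition \ref{maxwell} applies.
\end{proof}

\section{Proof of Theorem \ref{thB} parts (i) and (ii)}\label{secB12}

\noindent{\sl Proof of Theorem \ref{thB} (i)}. Let $C=\sC_\alpha$ and
$\beta=\beta_\alpha=1-1/C$. For $a\in[\alpha,1-\alpha]$, $\Lambda>0$
and $\theta\in[1/2,1]$ define
\[
R(a,\Lambda,\theta)=
\frac{(1-\theta/C)\,\varphi_a(\theta\Lambda)}
{\max_{t\in[0,1]}(1-t)\varphi_a(t\Lambda)}\,.
\]
Dividing numerator and denominator by $\Lambda$, we see that $R$ and
$\partial_\theta R$ extend continuously to $\Lambda=0$, with
$R(a,0,\theta)=4\theta(1-\theta/C)$. Lemma \ref{pigou} says that
$R(a,\Lambda,1)\ge1$. By \eqref{three} we also have
$R(a,\Lambda,1)\ge\beta e\alpha\Lambda\chi(\Lambda)$. Hence there is
$\Lambda_0$ such that $R(a,\Lambda,1)\ge3$ for all $\Lambda\ge\Lambda_0$
and all $a$.

We claim that $\partial_\theta R(a,\Lambda,1)<0$ whenever
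$R(a,\Lambda,1)=1$. If $\Lambda=0$, the equality forces $C=4/3$, and
the derivative is $-2$. If $\Lambda>0$, there is $G\in(0,\Lambda)$ such
that the function
\[
x\mapsto\beta x\varphi_a(x)-(x-G)\varphi_a(G)\,,
\]
which is nonnegative by Lemma \ref{pigou}, vanishes at $x=\Lambda$. Its
derivative vanishes there too, i.e.\
$\beta\varphi_a(\Lambda)+\beta\Lambda\varphi_a'(\Lambda)=\varphi_a(G)$.
The $\theta$--derivative of the numerator of $R$ at $\theta=1$ is then
\[
\beta\Lambda\varphi_a'(\Lambda)-(1-\beta)\varphi_a(\Lambda)
=\varphi_a(G)-\varphi_a(\Lambda)<0\,,
\]
which proves the claim.

It follows that, for $\theta_0<1$ close enough to $1$, we have
$R(a,\Lambda,\theta_0)>1$ on the compact set
$[\alpha,1-\alpha]\times[0,\Lambda_0]$. Indeed, near the points where
$R(a,\Lambda,1)=1$ this is due to the claim, and elsewhere to
continuity. Let $\theta$ be uniformly distributed on $\{\theta_0,1\}$.
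Then there is $c>0$ such that $\bbE R(a,\Lambda,\theta)\ge1+c$ for all
$a$ and $\Lambda$. If $C'<C$ is close enough to $C$, both values of
$\theta$ satisfy $1-\theta/C'\ge(1-\theta/C)/(1+c)$. Hence \eqref{U}
holds with $C'$, and $\sK_\alpha\le C'<\sC_\alpha$. \qed

\medskip

\noindent{\sl Proof of the upper bound in Theorem \ref{thB} (ii)}. Fix
$\eta\in(0,1/4)$ and set
\[
\tau=\frac14+\eta\,,\qquad
C=\frac{(1+\eta)\,\tau}{\rho(\tau\alpha)}\,,\qquad
\delta=\frac{\log(2C^2)}{C/2-1}\,.
\]
As $\alpha\downarrow0$ we have
$C=(1+o(1))(1+\eta)\sqrt\tau/\rho(\alpha)\to\infty$ and $\delta\to0$.
Since $\eta$ is arbitrary, it is enough to prove that $\sK_\alpha\le C$
for small $\alpha$.

We let $\theta=C/2$ with probability $C^{-2}$, and $\theta=\tau$
otherwise. Both values give a nonnegative contribution to the
expectation in \eqref{U}. We distinguish three cases.

\smallskip

\noindent$\bullet$ {\sl Case $a\Lambda\ge\delta$}. By \eqref{sym},
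\[
\varphi_a(C\Lambda/2)\ge e^{a\Lambda(C/2-1)}\varphi_a(\Lambda)
\ge2C^2\varphi_a(\Lambda)\,.
\]
Thus the value $C/2$ alone contributes at least $\varphi_a(\Lambda)$,
and \eqref{U} holds.

\smallskip

\noindent$\bullet$ {\sl Case $a\Lambda<\delta$ and $\Lambda\le20$}. By
\eqref{three}, the right hand side of \eqref{U} is at most
$e^\delta\chi(\Lambda/4)$. The left hand side is at least
$(1-C^{-2})(1-\tau/C)\chi(\tau\Lambda)$. Since $\tau>1/4$, the infimum
of $\chi(\tau\Lambda)/\chi(\Lambda/4)$ over $(0,20]$ is larger than
$1$. Hence \eqref{U} holds for small $\alpha$.

\smallskip

\noindent$\bullet$ {\sl Case $a\Lambda<\delta$ and $\Lambda>20$}. We
may assume $0<t<1$ and $\delta\le1/2$. We have
\[
\log\chi(\tau\Lambda)\ge-2e^{-\Lambda/4}\ge-\frac1{2\Lambda}\,.
\]
Keeping only the value $\tau$, the logarithm of the left hand side of
\eqref{U} is therefore at least
\[
-(1+o(1))\frac\tau C+\tau\alpha\Lambda-\frac1{2\Lambda}\,,
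\]
where $o(1)$ depends only on $\alpha$ and $\eta$. By \eqref{three}, the
logarithm of the right hand side is at most
\[
-t+\delta t-e^{-t\Lambda}\le-(1-\delta)\,\frac{1+\log\Lambda}\Lambda\,.
\]
By \eqref{inf}, the difference of the two logarithms is at least
\[
(1-\delta)\Bigl(\tau\alpha\Lambda+\frac{\log\Lambda}\Lambda\Bigr)
-(1+o(1))\frac\tau C
\ge\Bigl(1-\frac1{1+\eta}-o(1)\Bigr)\rho(\tau\alpha)\,,
\]
which is positive for small $\alpha$.

\smallskip

We have checked \eqref{U} in all cases, and Lemma \ref{upper} gives
$\sK_\alpha\le C$. \qed

\medskip

\noindent{\sl Proof of the lower bound in Theorem \ref{thB} (ii)}. Fix
$\eta\in(0,1)$. We apply Lemma \ref{lower} with
\[
C=\frac{1-\eta}{2\rho(\alpha)}\,,\qquad
\Lambda=\frac1{2\alpha C}\,,\qquad G=\log\Lambda\,,\qquad g=\alpha\,.
\]
Write $F=tC\Lambda$ with $t\in[0,1]$. Then $gF=t/2$ and
$\varphi_\alpha(F)\le e^{t/2}$. Moreover,
\[
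(1-t)e^{t/2}\le\frac{1-t}{1-t/2}\le1-\frac t2\,.
\]
Hence the left hand side of \eqref{L}, divided by $C\Lambda$, is at
most $1$. The right hand side, divided by $C\Lambda$, is at least
\[
\Bigl(1-\frac{\log\Lambda}\Lambda\Bigr)\Bigl(1-\frac1\Lambda\Bigr)
+\frac{\alpha\Lambda}4
\ge1+\frac1\Lambda\Bigl(\frac{\alpha\Lambda^2}4-\log\Lambda-1\Bigr)\,.
\]
Since
\[
\frac{\alpha\Lambda^2}4=\frac{\log(1/\alpha)}{2(1-\eta)^2}\,,\qquad
\log\Lambda=\Bigl(\frac12+o(1)\Bigr)\log(1/\alpha)\,,
\]
the last bracket is positive for small $\alpha$. Thus \eqref{L} holds
and $\sK_\alpha>C$. As $\eta$ is arbitrary, the proof of \eqref{asyK}
is complete. \qed

\section{Proof of Theorem \ref{thB} part (iii)}\label{secB3}

In this section $a=\alpha=1/2$, so that $\varphi_a(F)=2\sinh(F/2)$.

\begin{Le}
We have $\sK_{1/2}\le1.15$.
\end{Le}

\begin{proof}
We apply Lemma \ref{upper} with $C=23/20$, letting $\theta=1$ with
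probability $9/40$ and $\theta=5/8$ with probability $31/40$. With
$L=\Lambda/2$, condition \eqref{U} multiplied by $C/2$ reads
\begin{equation}\label{hyp}
\frac{27}{800}\sinh L+\frac{651}{1600}\sinh\frac{5L}8
\ge\frac{23}{20}\,(1-t)\sinh(tL)\,,\qquad L>0,\ t\in[0,1]\,.
\end{equation}

\smallskip

\noindent$\bullet$ {\sl Case $L\le4$}. Let
$M_n=\max_{t\in[0,1]}(1-t)t^n=n^n/(n+1)^{n+1}$, which is decreasing in
$n$. Expanding in power series, the left hand side of \eqref{hyp} minus
the right hand side is at least $\sum_{n\text{ odd}}c_nL^n/n!$, where
\[
c_n=\frac{27}{800}+\frac{651}{1600}\Bigl(\frac58\Bigr)^n
-\frac{23}{20}M_n\,.
\]
One computes
\[
c_1>0\,,\quad c_3>0.011\,,\quad c_5>-0.005\,,\quad
c_7>-0.008\,,\quad c_9>-0.005\,.
\]
For $n\ge11$ we have $M_n<0.032$, and so $c_n>-0.004$. The series is
therefore at least
\[
0.011\,\frac{L^3}6-0.008\Bigl(\sinh L-L-\frac{L^3}6\Bigr)\,.
\]
The ratio between the last bracket and $L^3/6$ is increasing in $L$,
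and it is smaller than $1.2$ at $L=4$. Hence this expression is
positive.

\smallskip

\noindent$\bullet$ {\sl Case $L>4$}. By \eqref{three}, the right hand
side of \eqref{hyp} is at most $1.15\,e^{L-1}/(2L)$. Since
$\frac{27}{800}(1-e^{-8})>0.0337$ and
$\frac{651}{1600}(1-e^{-5})>0.404$, the left hand side is at least
$e^Lf(L)/(2L)$, where
\[
f(L)=L\bigl(0.0337+0.404\,e^{-3L/8}\bigr)\,.
\]
As $1.15/e<0.424$, it is enough to show that $f\ge0.424$ on
$[4,\infty)$.

The function $f$ is convex on $[16/3,\infty)$, with $f(9)>0.4277$ and
$0<f'(9)<0.001$. On this half line it lies above its tangent at $9$,
and so $f>0.4277-0.001\cdot\frac{11}3>0.424$. On $[4,16/3]$ the
function is concave, and $f(4)>0.49$. Thus the bound holds there as
well.
\end{proof}

\begin{Le}
We have $\sK_{1/2}>1.14$.
\end{Le}

\begin{proof}
We apply Lemma \ref{lower} with
\[
C=1.14\,,\qquad\Lambda=20\,,\qquad G=18\,,\qquad g=\frac{\sinh9}5\,.
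\]
The right hand side of \eqref{L} equals $24\,C\sinh9$. Writing
$F=20(C-u)$ and dividing by $24\sinh9$, we have to prove that
\begin{equation}\label{last}
u\Bigl(\frac{10}3(C-u)+\frac53\,\frac{\sinh(10(C-u))}{\sinh9}\Bigr)<C\,,
\qquad 0\le u\le C\,.
\end{equation}
This is trivial for $u=0$. The quotient of the two hyperbolic sines is
at most $e^{2.4-10u}/(1-e^{-18})$, and
$\frac53e^{2.4}/(1-e^{-18})<18.4$. Hence it suffices to show that
\[
h(u):=e^{10u}\Bigl(\frac Cu-\frac{10}3(C-u)\Bigr)\ge18.4\,,
\qquad 0<u\le C\,.
\]
We have $h'(u)=e^{10u}P(u)/(3u^2)$, where
\begin{align*}
P(u)&=100u^3-104u^2+34.2u-3.42\\
&=(u-0.425)^2(100u-19)+0.0125\,(0.95-u)\,.
\end{align*}
The second expression shows that $P<0$ on $(0,0.18]$, that $P>0$ on
$[0.19,C]$, and that $P<0.01$ on $[0.18,0.19]$. Therefore $h$ attains
its minimum in $[0.18,0.19]$, and $h'<1$ on this interval. We conclude
that
\[
\min h\ge h(0.19)-0.01=\frac{17}6\,e^{1.9}-0.01>18.9\,.
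\]
This proves \eqref{last}, and hence the lemma.
\end{proof}

The two lemmas together give Theorem \ref{thB} (iii).

\end{document}
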